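\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{definition}{Definition}

\title{A short proof that Harris recurrence does not imply\\
wide-sense regeneration in continuous time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{qu2026harris} showed that a Harris recurrent Markov process in
continuous time can fail to be wide-sense regenerative, settling the problem
posed in \citet{glynn2011wide}. We give a short and elementary proof of their
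theorem, including the rigidity property behind it: a finite random time $T$
that is independent of $X(T)$ is deterministic. The main step is to take two
independent copies of the process and exchange their random times. The
rationally independent edge lengths needed in the construction are given by
one explicit series.
\end{abstract}

\section{Introduction}

Harris recurrence \citep{harris1956existence} is the standard recurrence
condition for Markov models on general state spaces. In discrete time, the
splitting method of \citet{athreya1978new} and \citet{nummelin1978splitting}
converts it into wide-sense regeneration, after which renewal theory applies.
In continuous time it yields one-dependent cycles \citep{sigman1990one}, and
\citet{glynn2011wide} asked whether it also yields wide-sense regeneration.
\citet{qu2026harris} recently showed that it does not.

The purpose of this note is to simplify their proof, which is the only one we
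know of. We keep their model, in a reduced form, and replace its analysis by
a single exchange argument. Nothing beyond basic measure-theoretic
probability is assumed.

\textbf{Recurrence and regeneration.}
Consider a time-homogeneous strong Markov process $X=(X(t):t\geq0)$ with
c\`adl\`ag paths in a separable metric space $\mathcal S$. We write $P_x$ for
its law started from $x$, and $\Theta_tX=X(t+\cdot)$ for the shifted path.
The two notions in question are those of \citet{qu2026harris}.

\begin{definition}[Harris recurrence]
\label{def_harris}
We call $X$ \emph{Harris recurrent} if some nonzero $\sigma$-finite Borel
measure $\eta$ on $\mathcal S$ satisfies
\[
P_x\left(\int_0^\infty I(X(t)\in A)\,dt=\infty\right)=1
\]
for all $x\in\mathcal S$ and all Borel sets $A$ with $\eta(A)>0$.
\end{definition}

\begin{definition}[Wide-sense regeneration]
\label{def_regen}
We call $X$ \emph{wide-sense regenerative} if it admits finite randomized
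stopping times $0\leq R_0<R_1<\cdots$ for which
\begin{enumerate}[label=(\roman*)]
\item $R_n$ and $\Theta_{R_n}X$ are independent for every $n$;
\item the law of $\Theta_{R_n}X$ is the same for every $n$.
\end{enumerate}
\end{definition}

The $R_n$ may be defined on an extension of the probability space. We never
use that they are stopping times.

\textbf{The counterexample and its proof.}
We prove the following result.

\begin{theorem}[\citealp{qu2026harris}]
\label{thm_main}
On some compact (hence separable) metric space $\mathcal S$ there is a Harris
recurrent, time-homogeneous strong Markov process with c\`adl\`ag paths that
is not wide-sense regenerative under any $P_x$, $x\in\mathcal S$.
\end{theorem}

The process travels at unit speed through an iid sequence of vertices of an
uncountable complete directed graph, whose edge lengths are linearly
independent over $\mathbb Q$. This model is due to Qu and Glynn, as is the
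plan of showing that a random time $T$ independent of $X(T)$ is constant.
They do so with two copies of $T$ that are conditionally independent given
$X(T)$. Their argument requires a decoder that extracts a vertex from the
difference of the two times, the Lusin--Souslin theorem to make the decoder
Borel, a collision lemma for conditional laws, and a separate treatment of
the first two edges.

All four steps become unnecessary if the two copies of $(X,T)$ are fully
independent. Their routes then share only the starting vertex. Because $T$ is
independent of $X(T)$, each of the two observed states can also be reached at
the other copy's time. This exchange preserves the total length of the two
routes, and hence the edges they use. But those edges form a tree, which
contains only one route to each vertex. So the two times are equal.

The exchange is an instance of the familiar cut-and-paste (or rectangle)
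property of product measures. Our formula for the edge lengths adapts a known
device. Rationally independent families of continuum size go back to
\citet{neumann1928system}, and we recall the family
$\sum_{n:\,q_n<r}1/n!$, $r\in\R$, with $(q_n)$ an enumeration of $\mathbb Q$,
from a MathOverflow answer that we attribute, from memory, to F.~G. Dorais.

Section~\ref{sec_counter} defines the process, Section~\ref{sec_harris}
checks recurrence, and Section~\ref{sec_regen} contains the exchange argument
and the proof of Theorem~\ref{thm_main}. The independence of the edge lengths
is proved in Section~\ref{sec_lengths}. Measurability and the strong Markov
property are verified in Section~\ref{sec_details}.

\textbf{Use of AI.}
This note was written by Claude, an AI system made by Anthropic.

\section{Counterexample Construction}
\label{sec_counter}

The set of vertices is the compact space $\V=\{0,1\}^{\mathbb N}$, and $\mu$
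is the law of fair coin tossing on $\V$, which has no atoms. Every ordered
pair $e=(u,v)\in\V^2$ is a directed edge. A \emph{cylinder} is a subset of
$\V^2$ obtained by prescribing the first $k$ coordinates of both $u$ and $v$,
for some $k\geq0$. List the cylinders as $B_1,B_2,\dots$ with $B_1=\V^2$, and
give the edge $e$ the length
\begin{equation}
\label{eqn_length}
l(e)=\sum_{n\geq1}\frac{I(e\in B_n)}{n!}.
\end{equation}
Then $1\leq l\leq2$. Moreover $l$ is continuous, since cylinders are both
open and closed and the series converges uniformly. The only other property
of $l$ that we need is the following, proved in Section~\ref{sec_lengths}.

\begin{lemma}[Rational independence]
\label{lem_lengths}
If $e_1,\dots,e_m$ are distinct edges and $\sum_i a_il(e_i)=0$ with integers
$a_i$, then $a_1=\dots=a_m=0$. Consequently, two finite lists of edges with
the same total length contain the same edges.
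\end{lemma}

A state consists of the vertex being approached and the time left to reach
it. Thus we set
\[
\mathcal S=\V\times(0,2],
\]
where $(0,2]$ carries the metric of the circle $\R/2\mathbb Z$. This makes
$\mathcal S$ compact without changing its Borel sets. Given an initial state
$x=(v,r)$, let $V_0=v$, let $V_1,V_2,\dots$ be iid with law $\mu$, and put
\[
J_{-1}=0,\qquad J_0=r,\qquad J_n=J_{n-1}+l(V_{n-1},V_n),\quad n\geq1.
\]
So $J_n$ is the arrival time at $V_n$. Define
\begin{equation}
\label{eqn_process}
X(t)=(V_n,\,J_n-t),\qquad J_{n-1}\leq t<J_n,\quad n\geq0.
\end{equation}
Since $J_n\geq n$, this defines a c\`adl\`ag path on all of $[0,\infty)$,
with $X(0)=x$. Let $P_x$ be its law. Section~\ref{sec_details} shows that $X$
is a time-homogeneous strong Markov process, and that any process with law
$P_x$ is almost surely of the form \eqref{eqn_process}.

\section{Harris Recurrence}
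\label{sec_harris}

For a Borel set $A\subset\mathcal S$, let
\[
g_A(w)=\int_0^1I((w,s)\in A)\,ds,\qquad \eta(A)=\int_\V g_A(w)\,\mu(dw).
\]
Thus $\eta$ is a probability measure on $\mathcal S$.

\begin{proposition}
\label{prop_harris}
Definition~\ref{def_harris} holds for $X$ with this measure $\eta$.
\end{proposition}

\begin{proof}
For $n\geq1$, the interval $[J_n-1,J_n)$ lies in $[J_{n-1},J_n)$, and during
it $X$ spends time $g_A(V_n)$ in $A$. Hence, from any initial state,
\[
\int_0^\infty I(X(t)\in A)\,dt\geq\sum_{n\geq1}g_A(V_n).
\]
The terms are iid and nonnegative with mean $\eta(A)$, so the sum is almost
surely infinite when $\eta(A)>0$.
\end{proof}

\section{No Wide-sense Regeneration}
\label{sec_regen}

A \emph{walk} from $p_0$ to $p_m$ is any finite sequence of vertices
$p=(p_0,\dots,p_m)$ with $m\geq0$. Its edges are the pairs $(p_{i-1},p_i)$,
and its length is $L(p)=\sum_{i=1}^ml(p_{i-1},p_i)$, which is $0$ if $m=0$.

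\begin{proposition}[Time rigidity]
\label{prop_rigidity}
Let $x\in\mathcal S$. Let $X$ have law $P_x$, and let $T$ be any
$[0,\infty)$-valued random variable on the same probability space. If $T$ and
$X(T)$ are independent, then the law of $T$ is a point mass.
\end{proposition}

\begin{proof}
Write $x=(v,r)$ and $X(T)=(W,D)$, and let
\[
G=\{(w,L(q)):w\in\V,\ q\text{ is a walk from }v\text{ to }w\}
\subset\V\times\R.
\]
The walks from $v$ with $m$ edges contribute a continuous image of the
compact space $\V^m$, so $G$ is $\sigma$-compact and therefore Borel. Define
$N\geq0$ by $J_{N-1}\leq T<J_N$. By \eqref{eqn_process}, the walk
$p=(V_0,\dots,V_N)$ goes from $v$ to $W$ and has length
\[
L(p)=J_N-r=T+D-r.
\]
In particular, $(W,T+D-r)\in G$ almost surely.

Now take an independent copy $(X',T')$ of $(X,T)$, and mark the objects
belonging to it with primes. Since $T$ is independent of $(W,D)$, both
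$(T',W,D)$ and $(T,W',D')$ have the same law as $(T,W,D)$. So almost surely
$(W,T'+D-r)\in G$ and $(W',T+D'-r)\in G$. Since $\mu$ has no atoms, the
vertices $v,V_1,V_1',V_2,V_2',\dots$ are almost surely distinct. Fix an
outcome with all these properties.

By the definition of $G$, there are walks $q$ from $v$ to $W$ and $q'$ from
$v$ to $W'$ with
\[
L(q)=T'+D-r,\qquad L(q')=T+D'-r.
\]
Adding these gives
\[
L(q)+L(q')=L(p)+L(p').
\]
By Lemma~\ref{lem_lengths}, every edge of $q$ is an edge of $p$ or of $p'$.
Among the edges of $p$ and $p'$, none enters $v$, and for $1\leq k\leq N$ the
only one entering $V_k$ is $(V_{k-1},V_k)$. Tracing $q$ backward from its
endpoint $V_N$ therefore gives $q=p$. Hence $L(q)=L(p)$, that is, $T'=T$.

Thus $T$ almost surely equals an independent copy of itself. It follows that
$P(T\leq t)=P(T\leq t)^2$ for all $t$, so $T$ is almost surely constant.
\end{proof}

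\begin{proof}[Proof of Theorem~\ref{thm_main}]
In view of Section~\ref{sec_counter} and Proposition~\ref{prop_harris}, it
remains to exclude regeneration. Suppose that $R_0<R_1<\cdots$ satisfy
Definition~\ref{def_regen} under some $P_x$. Then $X(R_0)$ and $X(R_1)$ have
a common law $\phi$, and $R_i$ is independent of $X(R_i)$. Let $T$ be $R_0$
or $R_1$ according to a fair coin independent of $(X,R_0,R_1)$. For Borel
sets $C$ and $A$,
\[
P(T\in C,\,X(T)\in A)=\frac12\sum_{i=0}^1P(R_i\in C)\,\phi(A)
=P(T\in C)\,\phi(A),
\]
so $T$ is independent of $X(T)$. By Proposition~\ref{prop_rigidity}, $T$
equals a constant $c$ almost surely. This forces $R_0=R_1=c$ almost surely,
which contradicts $R_0<R_1$.
\end{proof}

The proof also applies to the original process of \citet{qu2026harris}. Their
lengths are likewise continuous, rationally independent and contained in
$[1,2]$. The pair (vertex being approached, time left) is a Borel function of
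their state, and it evolves by \eqref{eqn_process}. A time independent of
their state is independent of this pair, and is therefore constant.

\section{Rationally Independent Edge Lengths}
\label{sec_lengths}

The argument is Fourier's proof of the irrationality of $\sum_n1/n!$.

\begin{proof}[Proof of Lemma~\ref{lem_lengths}]
Put $c_n=\sum_ia_iI(e_i\in B_n)$ and $M=\sum_i|a_i|$. The $c_n$ are integers
with $|c_n|\leq M$, and $\sum_nc_n/n!=0$ by \eqref{eqn_length}. The tails
$t_n=\sum_{k>n}c_k/k!$ therefore satisfy
\[
n!\,t_n=-\sum_{k\leq n}c_k\frac{n!}{k!}\in\mathbb Z,\qquad
|n!\,t_n|\leq M\sum_{j\geq1}(n+1)^{-j}=\frac Mn.
\]
So $t_n=0$ for $n>M$, and hence $c_n=n!\,(t_{n-1}-t_n)=0$ for $n>M+1$. On the
other hand, each $e_i$ lies in infinitely many cylinders $B_n$ that contain
no $e_j$ with $j\neq i$, and for such $n$ we have $c_n=a_i$. Thus $a_i=0$.

For the last assertion, let $e_1,\dots,e_m$ be the edges appearing in either
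list, and let $a_i$ be the difference of the multiplicities of $e_i$ in the
two lists.
\end{proof}

\section{Technical Details}
\label{sec_details}

\subsection{Measurability}

Path space carries the $\sigma$-field generated by the evaluations. Write
\eqref{eqn_process} as $X=\Psi(x;V_1,V_2,\dots)$. For each $t$, the right
side of \eqref{eqn_process} is a Borel function of $(x,V_1,V_2,\dots)$. Hence
$\Psi$ is measurable and $x\mapsto P_x$ is a probability kernel.

Conversely, for $n\geq1$ the vertex $V_n$ is the first coordinate of
$X(J_{n-1})$, and $J_n=J_{n-1}+l(V_{n-1},V_n)$. Evaluation of a
right-continuous path is jointly measurable in the path and the time, so this
recursion expresses all $V_n$ and $J_n$ as measurable functions of the path.
That $V_1,V_2,\dots$ are iid with law $\mu$, and that \eqref{eqn_process}
holds (it suffices to check rational $t$), are then properties of the law
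$P_x$. They remain true on any probability space carrying a process with that
law.

\subsection{Strong Markov property}

We condense the corresponding argument of \citet{qu2026harris}. Fix $x$, let
$\mathcal F_s^0=\sigma(X(u):u\leq s)$, and let $(\mathcal F_s)$ be the usual
augmentation of this filtration. Let $\mathcal H_n$ be generated by
$V_1,\dots,V_n$ and the null sets. The time $J_n$ is
$\mathcal H_n$-measurable, and on $\{s<J_n\}$ the path up to time $s$ is a
measurable function of $V_1,\dots,V_n$. Hence
$B\cap\{s<J_n\}\in\mathcal H_n$ for every $B\in\mathcal F_s^0$.

Let $\tau$ be a finite $(\mathcal F_s)$-stopping time and let
$A\in\mathcal F_\tau$. The event $A\cap\{\tau<s\}$ belongs to
$\mathcal F_s^0$ up to a null set, so
\[
A\cap\{\tau<J_n\}
=\bigcup_{s\in\mathbb Q,\ s>0}A\cap\{\tau<s\}\cap\{s<J_n\}\in\mathcal H_n.
\]
Taking differences, $A_n=A\cap\{J_{n-1}\leq\tau<J_n\}$ belongs to
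$\mathcal H_n$. Since $X(\tau)$ is $\mathcal F_\tau$-measurable, we may
replace $A$ here by $A\cap\{X(\tau)\in C\}$ for any Borel set $C$. Thus the
restriction of $X(\tau)$ to $A_n$ is $\mathcal H_n$-measurable. On $A_n$,
\eqref{eqn_process} gives
\[
\Theta_\tau X=\Psi(X(\tau);V_{n+1},V_{n+2},\dots),
\]
and $V_{n+1},V_{n+2},\dots$ are iid with law $\mu$ and independent of
$\mathcal H_n$. Therefore, for every bounded measurable function $F$ on path
space,
\[
\E_x[F(\Theta_\tau X);A_n]=\E_x[h(X(\tau));A_n],\qquad h(y)=\E_y[F(X)].
\]
Summing over $n\geq0$ gives
$\E_x[F(\Theta_\tau X)\mid\mathcal F_\tau]=h(X(\tau))$, which is the strong
Markov property. Constant $\tau$ gives the time-homogeneous Markov property.

\begin{thebibliography}{7}

\bibitem[Athreya and Ney(1978)]{athreya1978new}
Athreya, K.~B. and Ney, P. (1978).
A new approach to the limit theory of recurrent Markov chains.
\emph{Transactions of the American Mathematical Society} \textbf{245}
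493--501.

\bibitem[Glynn(2011)]{glynn2011wide}
Glynn, P.~W. (2011).
Wide-sense regeneration for Harris recurrent Markov processes: an open
problem. \emph{Queueing Systems} \textbf{68} 305--311.

\bibitem[Harris(1956)]{harris1956existence}
Harris, T.~E. (1956).
The existence of stationary measures for certain Markov processes.
In \emph{Proceedings of the Third Berkeley Symposium on Mathematical
Statistics and Probability} \textbf{2} 113--124.

\bibitem[Nummelin(1978)]{nummelin1978splitting}
Nummelin, E. (1978).
A splitting technique for Harris recurrent Markov chains.
\emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete}
\textbf{43} 309--318.

\bibitem[Qu and Glynn(2026)]{qu2026harris}
Qu, Y. and Glynn, P. (2026).
A Harris recurrent continuous-time Markov process without wide-sense
regenerative structure. arXiv:2608.15344.

\bibitem[Sigman(1990)]{sigman1990one}
Sigman, K. (1990).
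One-dependent regenerative processes and queues in continuous time.
\emph{Mathematics of Operations Research} \textbf{15} 175--189.

\bibitem[von Neumann(1928)]{neumann1928system}
von Neumann, J. (1928).
Ein System algebraisch unabh\"angiger Zahlen.
\emph{Mathematische Annalen} \textbf{99} 134--141.

\end{thebibliography}

\end{document}
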